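# Every feedback loop can make a network of phase oscillators unreliable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network of oscillators driven by white noise is called unreliable if its top Lyapunov exponent is positive. Lin, Shea-Brown and Young proved that acyclic networks of theta neurons are never unreliable, and found numerically that feedback can produce unreliability. We prove the converse of their theorem. On every graph that contains a directed cycle and whose cells can all be reached from the stimulus, there are networks with a positive exponent and random SRB measures under every sufficiently weak stimulus. These networks are quasi-periodic when the stimulus is absent. They occur for an open set of weights and, for each such choice of weights, a positive measure set of frequencies. For two identical cells with couplings of order one, we also prove positivity and find the asymptotics of the exponent.

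## 1. Introduction

When a signal is presented repeatedly to a network of neurons, the response may or may not be reproducible. If the signal is modeled by white noise, this becomes a question about the top Lyapunov exponent $\lambda_{\max}$ of a stochastic flow. A negative exponent means that nearby initial states give the same response. A positive exponent means that the response stays sensitive to the initial state, and the network is then called *unreliable*.

A single phase oscillator is never unreliable; see e.g. [TT]. Lin, Shea-Brown and Young [LSY1, LSY2] asked how the answer for a network depends on its architecture. For pulse-coupled theta neurons, they proved that $\lambda_{\max}\le0$ if the connection graph has no directed cycle. With feedback they observed positive exponents, already for two cells, and proposed a geometric explanation. Positive exponents have also been observed in large networks [LLS]. To our knowledge, the evidence for unreliability in this model has remained numerical and heuristic.

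We show that acyclicity is the only obstruction that the graph imposes. One directed cycle suffices, whatever its length, its distance from the stimulus and the other connections present. Both the couplings and the stimulus can be arbitrarily weak.

The mechanism is a monotone drift. Two cells on the cycle have nearly equal frequencies, and the couplings are balanced so that their phase difference increases slowly and steadily. Their common speed depends on this difference. The flow is then conjugate to a linear flow, but only through a large shear, and we show that noise seen through this shear expands tangent vectors on average.

Connections with earlier work on shear-induced chaos are discussed in Sect. 5.3. Extensions and limitations are discussed in Sect. 7.

## 2. Setup and overview

### 2.1. The network and its stimulus

Let $\mathbb T=\mathbb R/\mathbb Z$. Let $G$ be a directed graph without self-loops on the *cells* $1,\dots,N$, one of which, called $s$, receives the stimulus. The phase response curve is
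$$z(t)=\frac{1-\cos2\pi t}{2\pi}.$$
The pulse $g\ge0$ is an even $C^\infty$ function on $\mathbb T$, of integral one, supported in $[-b,b]$ with $b<1/4$. In particular, the Fourier coefficients satisfy $\hat z(\pm1)=-1/(4\pi)$ and $\hat g(1)=\hat g(-1)>0$.

A *network* on $G$ is a choice of frequencies $\omega_i$ and weights $a_{ji}$, one for each edge $j\to i$. Edges of weight zero are regarded as absent. Define vector fields $X$ and $Y_i$ on $\mathbb T^N$ by
$$X_i=\omega_i+z(\theta_i)I_i,\qquad I_i=\sum_{j\to i}a_{ji}g(\theta_j),\qquad Y_i=z(\theta_i)\partial_i,$$
and put $Y=Y_s$. The model of [LSY1, LSY2] is
$$d\theta=X(\theta)\,dt+\varepsilon Y(\theta)\circ dW. \tag{1}$$

Each ergodic stationary measure $\mu$ of (1) has a top Lyapunov exponent $\lambda_{\max}$. Its *sample measures* are its conditional measures given the past of $W$. If $\mu$ has a density, the following are known.

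- If $G$ has no directed cycle, then $\lambda_{\max}\le0$ [LSY2, Theorem 2].
- If $\lambda_{\max}>0$, the sample measures are *random SRB measures*: their conditional measures on unstable manifolds are absolutely continuous [LY].

We estimate exponents by the method of Khasminskii [K]. Call a function $F(\theta,v)$, smooth for $v\ne0$, *logarithmic* if $F(\theta,tv)=F(\theta,v)+\log|t|$. Let $L_\varepsilon$ be the generator of the tangent process $(\theta_t,v_t)$. The martingale part of $F(\theta_t,v_t)$ has quadratic variation $O(t)$. Hence, almost surely and for every initial condition,
$$\min L_\varepsilon F\le\liminf_{t\to\infty}\frac{\log|v_t|}{t}\le\limsup_{t\to\infty}\frac{\log|v_t|}{t}\le\max L_\varepsilon F. \tag{2}$$
The same applies to any group of components of $v_t$ that satisfies a closed linear equation.

### 2.2. Overview of results

Sections 3 and 4 concern networks whose unforced flow is quasi-periodic. We give a condition, stable under perturbation, which implies $\lambda_{\max}\asymp\varepsilon^2$.

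The main result is Theorem 5.1, which realizes this condition on every graph with a cycle whose cells are reachable from $s$.

In Section 6 we treat two identical cells whose coupling need not be small. There $\lambda_{\max}\sim\Lambda\varepsilon^{2/3}$ with $\Lambda>0$.

Convergence of maps and vector fields is in the $C^\infty$ topology unless stated otherwise. For a set $B$ of cells, $\mathbb R^B$ is the span of the coordinate vectors $e_i$, $i\in B$.

## 3. Quasi-Periodic Networks: Geometrical Properties

Let $DC(\gamma,\tau)$ be the set of $\alpha\in\mathbb R^N$ with $|k\cdot\alpha|\ge\gamma|k|^{-\tau}$ for all nonzero $k\in\mathbb Z^N$. A vector is *Diophantine* if it lies in one of these sets.

We call a network *quasi-periodic* if $\Psi_*X=\alpha$ for a Diophantine vector $\alpha$ and a smooth diffeomorphism $\Psi$ homotopic to the identity. It is *nondegenerate* if the matrix $\int D\Psi\circ\Psi^{-1}\,d\psi$ is invertible. We write $\xi=\Psi_*Y$, so that (1) becomes
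$$d\psi=\alpha\,dt+\varepsilon\,\xi(\psi)\circ dW. \tag{3}$$

### 3.1. Invariant subspaces and symmetries

**Lemma 3.1.** *If no edge of a quasi-periodic network leaves the set $B$, then $D\Psi$ and $D\xi$ preserve $\mathbb R^B$.*

*Proof.* The flows of $X$ and $Y$ preserve the constant subbundle $\mathbb R^B$. The subspace $D\Psi_\theta(\mathbb R^B)$ is therefore constant along orbits of $X$, and so is constant by minimality. It contains $e_j=\int_0^1\partial_j\Psi\,d\theta_j$ for each $j\in B$, so it equals $\mathbb R^B$. It follows that the flow of $\xi$ also preserves $\mathbb R^B$. ∎

**Lemma 3.2.** *If every cell of a quasi-periodic network is reachable from $s$, then the values of $\xi$ span $\mathbb R^N$.*

*Proof.* Suppose $\ell\cdot\xi\equiv0$, and consider the function $u=\ell\cdot\Psi$ on $\mathbb R^N$. Then $Xu$ is constant and $\partial_su\equiv0$.

Assume $\partial_ju\equiv0$ for some $j$, and put $Z=\sum_{j\to i}a_{ji}Y_i$. Differentiating $Xu$ in $\theta_j$ gives $g'(\theta_j)Zu=0$. Since $Zu$ is independent of $\theta_j$, it vanishes identically.

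Let the phases of the successors of $j$ range over the open unit cube, with the other phases fixed. All orbits of $Z$ in this cube converge to the same corner, so $u$ is constant on it. Thus $\partial_iu\equiv0$ whenever $j\to i$. By induction $u$ is constant, and $\ell=0$. ∎

The next lemma will be used to exclude tangent vectors that never feel the stimulus. It does not require quasi-periodicity.

**Lemma 3.3.** *Suppose that each cell has at most one outgoing edge. Let $C$ be a set of cells that contains cell $1$ and that no edge leaves. Assume there is a path from $s$ to $1$, possibly of length zero, that meets $C$ only at its end.*

*Let $E$ be a smooth vector field with values in $\mathbb R^C$ that commutes with $X$ and $Y$. Then for every simple path $j_k\to\dots\to j_1\to j_0=1$, there is a point at which $E_{j_0}=\dots=E_{j_k}=0$.*

*Proof.* We first show that $[Y_1,E]=0$, by induction along the path from $s$. Suppose $j\notin C$ has successor $j^+$ and $[Y_j,E]=0$. Since $E_j=0$, this gives $\partial_jE=0$. Hence $E$ commutes with
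$$\partial_jX=z'(\theta_j)I_j\,\partial_j+a_{jj^+}\,g'(\theta_j)\,Y_{j^+}.$$
The two scalar coefficients depend only on phases outside $C$, so $E$ annihilates them. Thus $g'(\theta_j)[Y_{j^+},E]=0$. This bracket is independent of $\theta_j$, so it vanishes.

The first component of $[Y_1,E]=0$ gives $E_1=z(\theta_1)h$, with $h$ smooth and independent of $\theta_1$. The $i$th component of $[X,E]=0$ reads
$$XE_i=z'(\theta_i)I_iE_i+z(\theta_i)\sum_{j\to i}a_{ji}g'(\theta_j)E_j. \tag{4}$$
For $i=1$ this becomes
$$\omega_1z'(\theta_1)h+z(\theta_1)\Big(Xh-\sum_{j\to1}a_{j1}g'(\theta_j)E_j\Big)=0.$$
Divide by $\theta_1$ and let $\theta_1\to0$. Since $z$ has a nondegenerate double zero and frequencies are always taken positive, we get $h=0$. So $E_1\equiv0$.

Let $O$ be the nonempty open set on which $g'(\theta_j)\neq0$ for the cells of the given path and $\theta_j\notin[-b,b]$ for all other cells. Since $g'(0)=0$, we have $z(\theta_{j_l})\ne0$ on $O$.

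Suppose $E_{j_l}=0$ on $O$, with $l<k$. The only cells of the path that can send an edge to $j_l$ are $j_{l+1}$ and $1$. So (4) gives $E_{j_{l+1}}=0$ on $O$, and induction finishes the proof. ∎

### 3.2. Persistence of quasi-periodicity

We use the classical theorem of Arnold and Moser on vector fields on tori [A, M]. See [FGMP] for the smooth case with tame estimates. The dependence on $\gamma$ follows by rescaling time, as in [P].

**Theorem 3.4 (Arnold, Moser).** *Given $N$, $\tau>N$ and $\ell\ge1$, there are $r,\delta,K>0$ with the following property. If $\alpha\in DC(\gamma,\tau)$ and $P$ is a smooth vector field with $\|P\|_{C^r}\le\delta\gamma$, then there are $\beta\in\mathbb R^N$ and a smooth diffeomorphism $h=\mathrm{id}+u$ such that*
$$h_*(\alpha+P-\beta)=\alpha,\qquad \|u\|_{C^\ell}\le K\|P\|_{C^r}/\gamma .$$

Two properties of $\beta$ follow from this equation. First, integrating $Dh\,(\alpha+P-\beta)=\alpha$ gives
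$$\beta=\int(I+Du)P\,d\psi. \tag{5}$$
Second, let $\beta'$ correspond to another perturbation $P'$, and let $\mu'$ be an invariant probability measure of $\alpha+P'-\beta'$. This field has rotation vector $\alpha$, so
$$\int Dh\,(P'-P-\beta'+\beta)\,d\mu'=0.$$
If $\|Du\|\le\frac12$, it follows that $|\beta'-\beta|\le3\|P'-P\|_{C^0}$. Thus $\beta$ depends continuously on $P$.

**Lemma 3.5.** *Let $\alpha_j\in DC(\gamma_j,\tau)$ and $\rho_j>0$, with $\rho_j/\gamma_j\to0$. Let $R_j\to0$ be vector fields, and let $A_j\to A$ be matrix functions such that the mean $\bar A$ of $A$ is invertible. Then for large $j$ there are vectors $|\Delta_j|\le1$ and diffeomorphisms $h_j\to\mathrm{id}$ with*
$$(h_j)_*\big(\alpha_j+\rho_j(A_j\Delta_j+R_j)\big)=\alpha_j.$$

*Proof.* Fix $\ell$, and apply Theorem 3.4 to $P=\rho_j(A_j\Delta+R_j)$ for $|\Delta|\le1$. By (5), the continuous maps $\Delta\mapsto\beta/\rho_j$ converge uniformly to $\Delta\mapsto\bar A\Delta$. For large $j$ they have a zero, by Brouwer's theorem. The corresponding conjugacies tend to the identity in $C^\ell$. Now let $\ell$ grow sufficiently slowly with $j$. ∎

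**Proposition 3.6.** *Let $(\omega,a)$ be a nondegenerate quasi-periodic network with conjugacy $\Psi$, and let $\mathcal U$ be a neighborhood of $(\omega,\Psi)$. Let $a'$ be any weights close enough to $a$, new edges being allowed. Then for a positive measure set of $\omega'$, the network $(\omega',a')$ is quasi-periodic and nondegenerate, with a conjugacy $\Psi'$ such that $(\omega',\Psi')\in\mathcal U$.*

*Proof.* Shrink $\mathcal U$ so that its conjugacies are nondegenerate and bounded in $C^1$. Let $\alpha\in DC(\gamma,\tau)$, and put $\mathcal K=DC(\gamma/2,\tau+N+1)$.

Every ball about $\alpha$ meets $\mathcal K$ in positive measure. Indeed, in the ball of radius $r$, the inequalities with $|k|\le k_r=(\gamma/2r)^{1/(\tau+1)}$ hold automatically. The others remove a set of measure $O(r^{N-1}k_r^{-\tau-2})=o(r^N)$.

Take any sequences $a_j\to a$ and $\alpha_j\to\alpha$ with $\alpha_j\in\mathcal K$. Choose $\rho_j\to0$ such that $|a_j-a|+|\alpha_j-\alpha|=o(\rho_j)$. Lemma 3.5 applies to the images under $\Psi$ of the networks $(\omega+\rho_j\Delta,a_j)$, with $A=D\Psi\circ\Psi^{-1}$. Hence, for all $a'$ near $a$ and all $\alpha'\in\mathcal K$ near $\alpha$, some $(\omega',\Psi')\in\mathcal U$ realizes the rotation vector $\alpha'$.

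Fix $a'$. For two such networks we have $\alpha''-\alpha'=\int D\Psi'\,(\omega''-\omega')\,d\mu''$, where $\mu''$ is invariant for the second. So $\omega'\mapsto\alpha'$ is Lipschitz. Its image contains a set of positive measure, so its domain is not null. The set of frequencies in the statement is measurable, being the projection of a Borel subset of a Polish space. ∎

## 4. Quasi-Periodic Networks: Statistical Properties

### 4.1. Expansion on average

Let $V$ be a finite-dimensional vector space and let $\Xi:\mathbb T^N\to\mathrm{End}(V)$ be continuous. For functions on $V\setminus\{0\}$, put
$$\mathcal LF(v)=\frac12\int D^2F(v)\big(\Xi(\psi)v,\Xi(\psi)v\big)\,d\psi.$$

**Definition 4.1.** We say that $\Xi$ is *expanding* if $\mathcal LF>0$ everywhere for some logarithmic function $F(v)$.

The function $\mathcal LF$ is homogeneous of degree zero, so this condition is $C^0$-open in $\Xi$. It is unchanged if $\Xi$ is multiplied by a nonzero constant.

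Our basic example comes from the volume-preserving shear
$$S_\kappa(\theta)=\theta+\frac{\kappa}{2\pi}\sin(2\pi x)\,(e_1+e_2),\qquad x=\theta_1-\theta_2.$$

**Lemma 4.2.** *Let $Z$ be a smooth function independent of $\theta_2$, with $\partial_1Z\not\equiv0$. For $|\kappa|$ large, the derivative of $(S_\kappa)_*(Z\partial_1)$, restricted to $\mathbb R^{\{1,2\}}$, is expanding.*

*Proof.* Replace the first two coordinates of $\psi=S_\kappa(\theta)$ by $x=\psi_1-\psi_2$ and $y=\psi_1$. The vector field has components $\big(Z,(1+\kappa\cos2\pi x)Z\big)$, and $\theta_1=y-\frac\kappa{2\pi}\sin2\pi x$.

Put $\ell=\sqrt{8/5}$ and $m=\ell\cos2\pi x$. Write tangent vectors as $(\delta x,\delta y)=(p,\kappa q/\ell)$. In the coordinates $(p,q)$, the derivative $\Xi$ satisfies
$$\frac\ell\kappa\,\Xi(p,q)=\partial_1Z\cdot(q-mp)\,(1,m)+O(|\kappa|^{-1}).$$

We evaluate $\mathcal L$ for the leading term, with $F=\frac12\log(p^2+q^2)$. On the unit circle, the Hessian of $F$ in the direction $(q-mp)(1,m)$ equals
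$$(q-mp)^2\big[(q-mp)^2-(p+mq)^2\big].$$
Under Lebesgue measure, $m$ is independent of $\partial_1Z$. Its odd moments vanish, and its second and fourth moments are $m_2=4/5$ and $m_4=24/25$. The mean of the last expression is therefore
$$(1-m_2)q^4+(10m_2-1-m_4)p^2q^2+(m_4-m_2)p^4=\frac{5q^4+151p^2q^2+4p^4}{25}.$$
This is positive, and so is $\int(\partial_1Z)^2$. For large $|\kappa|$ the error term does not affect the sign. ∎

The next lemma extends expansion to a larger space. Its proof uses the nonrandom subspace of Furstenberg and Kifer [FK].

**Lemma 4.3.** *Let $V_0\subset V$ be a subspace. Suppose that $\Xi(\psi)V\subset V_0$ for all $\psi$, that $\Xi|_{V_0}$ is expanding, and that $\bigcap_\psi\ker\Xi(\psi)\subset V_0$. Then $\Xi$ is expanding.*

*Proof.* Let $\mathbf B_t$ be a Brownian motion in $\mathrm{End}(V)$ with covariance $\int\Xi\otimes\Xi\,d\psi$. Solve the Itô equation $dM_t=d\mathbf B_t\,M_t$ with $M_0=I$. Then $M_tv$ has generator $\mathcal L$. Consider the subspace
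$$V_-=\Big\{v:\ \limsup_{t\to\infty}t^{-1}\log|M_tv|\le0\ \text{ almost surely}\Big\}.$$
The argument for (2) gives $V_-\cap V_0=0$.

If $v\in V_-$, the Markov property gives $M_tv\in V_-$ almost surely. Its image in $V/V_-$ has zero quadratic variation, so $\Xi(\psi)v\in V_-$ for all $\psi$. These vectors also lie in $V_0$, so they vanish. The last hypothesis now gives $v\in V_0$. Hence $V_-=0$.

We claim that for some $T$, we have $\mathbb E\log|M_Tv|>0$ for all unit vectors $v$. Otherwise, take a limit of the mean occupation measures of offending vectors as $T\to\infty$. This is a stationary measure on projective space for which $\mathcal L\log|\cdot|$ has nonpositive integral. Some ergodic component has the same property. Itô's formula and the ergodic theorem then produce a nonzero vector in $V_-$, a contradiction.

Put $F(v)=T^{-1}\int_0^T\mathbb E\log|M_tv|\,dt$. It is smooth because $M_t^{\pm1}$ have moments of all orders. It is logarithmic, and
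$$\mathcal LF(v)=T^{-1}\,\mathbb E\log\big(|M_Tv|/|v|\big)>0. \qquad ∎$$

### 4.2. Exponents and stationary measures

**Proposition 4.4.** *Let $C$ be a strongly connected component of a quasi-periodic network. Suppose that the $C\times C$ block $\Xi$ of $D\xi$ is expanding. Then there are $c,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, every ergodic stationary measure satisfies*
$$c\varepsilon^2\le\lambda_{\max}\le c^{-1}\varepsilon^2.$$
*For each such $\varepsilon$, positivity persists under small changes of the frequencies and of the weights of the existing edges.*

*Proof.* Let $B\supset C$ be the set of cells reachable from $C$. No edge leaves $B$ or $B\setminus C$. By Lemma 3.1, the $C$-component $w$ of a tangent vector to (3) in $\mathbb R^B$ satisfies the closed equation
$$dw=\varepsilon\,\Xi w\,dW+\tfrac12\varepsilon^2Jw\,dt,\qquad J=\Xi^2+\xi\cdot\partial\,\Xi.$$
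The matrix $J$ is the $C\times C$ block of the Jacobian of the vector field $D\xi\,\xi$. In particular it has mean zero.

Choose a logarithmic $F(w)$ with $\mathcal LF\ge3c>0$. Then $L_\varepsilon F=\varepsilon^2\Gamma(\psi,w)$, where $\Gamma$ is homogeneous of degree zero in $w$ and $\int\Gamma\,d\psi=\mathcal LF$. By unique ergodicity there is $T$ such that
$$\frac1T\int_0^T\Gamma(\psi+t\alpha,w)\,dt\ge2c\qquad\text{for all }\psi,w.$$

We correct $F$ as in the perturbed test function method [PSV]. Put
$$F_1(\psi,w)=\int_0^T(1-t/T)\,\Gamma(\psi+t\alpha,w)\,dt.$$
Then $\Gamma+\alpha\cdot\partial F_1$ is the time average above. So, for small $\varepsilon$,
$$L_\varepsilon(F+\varepsilon^2F_1)\ge2c\varepsilon^2-O(\varepsilon^4)\ge c\varepsilon^2. \tag{6}$$
The lower bound follows from (2). The upper bound follows, after decreasing $c$, from $L_\varepsilon\log|v|=O(\varepsilon^2)$ in the coordinates $\psi$.

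In the original coordinates, (6) is a strict positivity condition on a compact space for the generator of $(\theta,v_C)$. It therefore survives small changes of the parameters. ∎

**Proposition 4.5.** *Suppose every cell of a quasi-periodic network is reachable from $s$. Then for every $\varepsilon>0$ there is exactly one stationary measure, and it has a density.*

*Proof.* There is only one Brownian motion, so the Doss–Sussmann representation [D, S] applies. It gives $\psi_t=\exp(\varepsilon W_t\xi)(y_t)$, where $y_t$ solves an ordinary differential equation depending smoothly on $W_t$. Thus $\psi_T$ is a $C^1$ function of $\psi_0$ and of the path $W\in C[0,T]$.

Taking $W$ near zero shows that the support of a stationary measure is forward invariant under the unforced flow. So every stationary measure has full support.

The derivative of $\psi_T$ at $W=0$ in a Cameron–Martin direction $h$ is
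$$\varepsilon\int_0^T\xi(\psi_0+t\alpha)\,\dot h(t)\,dt.$$
Fix $\psi_0$. By Lemma 3.2 and minimality, this map is onto $\mathbb R^N$ for large $T$. Choose orthonormal $h_1,\dots,h_N$ on whose span it is invertible. Write $W=W'+\sum t_ih_i$, where the $t_i$ are independent standard Gaussians, independent of $W'$.

The path $W'$ is uniformly small with positive probability. The inverse function theorem in $(t_i)$ then shows that the time-$T$ transition probabilities from a neighborhood of $\psi_0$ dominate a fixed multiple of Lebesgue measure on some ball.

Hence every stationary measure dominates a multiple of Lebesgue measure on that ball. Distinct ergodic stationary measures are mutually singular, so there is only one. Its absolutely continuous part is nonzero. That part is itself stationary, because diffeomorphisms preserve absolute continuity, so it is the whole measure. ∎

## 5. Weak Interactions along a Cycle

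### 5.1. Assumptions and result

**Theorem 5.1.** *Suppose that $G$ contains a directed cycle and that every cell is reachable from $s$. Let $0<\delta<1$. There is a nonempty open set of weights, with $0<a_{ji}<\delta$ on every edge of $G$, such that for each of them the following hold for a positive measure set of frequencies $\omega\in(1-\delta,1+\delta)^N$.*

1. *The unforced flow is smoothly conjugate to a Diophantine linear flow.*
2. *For every $\varepsilon>0$, equation (1) has a unique stationary measure, and this measure has a density.*
3. *There are $c,\varepsilon_0>0$ such that $c\varepsilon^2\le\lambda_{\max}\le c^{-1}\varepsilon^2$ for all $0<\varepsilon\le\varepsilon_0$. For these $\varepsilon$ the sample measures are random SRB measures.*

*Moreover, for each $0<\varepsilon\le\varepsilon_0$, all sufficiently close networks on $G$ have $\lambda_{\max}>0$ for every ergodic stationary measure.*

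Combining this with [LSY2, Theorem 2] gives the classification.

**Corollary 5.2.** *Suppose every cell is reachable from $s$. Then $G$ carries a network with an absolutely continuous ergodic stationary measure and $\lambda_{\max}>0$ if and only if $G$ contains a directed cycle.*

### 5.2. Proof of Theorem 5.1

Let $C$ be a strongly connected component containing a cycle. Take a shortest path from $s$ to $C$ and call its endpoint $1$. Choose a simple cycle $1\to2\to\dots\to n\to1$, and put $C_0=\{1,\dots,n\}$.

In Steps 1–3 we keep only this path and this cycle, and work on the torus of their phases. Each cell $i$ then has exactly one successor $i^+$. The parameters will be chosen in this order: a vector $\alpha$, a large $\kappa$, a small $a$, and a much smaller $\eta$.

*1. Transmission along chains.* Delete the edges $1\to2$ and $2\to2^+$. What remains is the isolated cell $2$ and at most two chains ending at $1$. Give each remaining edge the weight $a>0$. For $i\ne2$, let $d(i)$ be the number of edges from $i$ to $1$.

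Choose $\alpha$ near $(1,\dots,1)$ so that
$$\alpha_2=\alpha_1,\qquad \alpha_i>\alpha_1\ \text{ for }i\ne1,2,\qquad (\alpha_i)_{i\ne2}\text{ is Diophantine}.$$
Apply Lemma 3.5 to the cells other than $2$, with $A=I$ and $\rho=\sqrt a$, along a sequence $a\to0$. Give cell $2$ the frequency $\alpha_2$. We obtain networks $X^0$, with frequencies tending to $\alpha$, and diffeomorphisms $\Phi\to\mathrm{id}$ such that $\Phi_*X^0=\alpha$ and $\Phi_2=\theta_2$. By Lemma 3.1, for $i\neq2$ the function $\Phi_i$ depends only on $\theta_i$ and the phases upstream of $i$.

We compute the leading order of $q_i=\partial_i\Phi_1$. For $i\ne1,2$, put $m_i=\partial_i\Phi_i$, so that $m_i\to1$. Differentiating $X^0\Phi_1=\alpha_1$ and $X^0\Phi_i=\alpha_i$ in $\theta_i$ gives
$$X^0(q_i/m_i)=-a\,q_{i^+}\,z(\theta_{i^+})\,g'(\theta_i)/m_i,\qquad \int q_i\,d\theta=0.$$
In the coordinates $\varphi=\Phi(\theta)$, the first relation is a cohomological equation with the fixed Diophantine vector $(\alpha_j)_{j\neq2}$. The second fixes the additive constant. By induction on $d(i)$, we get $a^{-d(i)}q_i\to Q_i$, where $Q_1=1$ and
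$$\alpha\cdot\partial Q_i=-Q_{i^+}\,z(\theta_{i^+})\,g'(\theta_i),\qquad\int Q_i\,d\theta=0. \tag{7}$$
The function $Q_i$ depends only on the phases on the chain from $i$ to $1$.

Let $f_i(\theta_1)$ be the average of $z(\theta_i)Q_i$ over all phases except $\theta_1$. Thus $f_1=z$. Let $R(\theta_i,\theta_1)$ be the average of $Q_i$ over all phases except $\theta_i$ and $\theta_1$. Then (7) gives
$$(\alpha_i\partial_i+\alpha_1\partial_1)R=-f_{i^+}(\theta_1)\,g'(\theta_i).$$
Hence $\hat R(0,m)=0$ and $\hat R(\pm1,m)=-\hat g(1)\hat f_{i^+}(m)/(\alpha_i\pm m\alpha_1)$. Consequently
$$\hat f_i(m)=\frac{\hat g(1)\,\alpha_i}{2\pi(\alpha_i^2-m^2\alpha_1^2)}\,\hat f_{i^+}(m). \tag{8}$$
Since $\alpha_i>\alpha_1$, each $f_i$ is a constant minus a positive multiple of $\cos2\pi\theta_1$. So, to leading order, a chain of any length transmits the first harmonic without a phase lag.

*2. Balancing the two missing edges.* Put $Z=z(\theta_s)Q_s$. It is independent of $\theta_2$, and $\partial_1Z\not\equiv0$ because $f_s$ is not constant. Fix $\kappa>0$ for which Lemma 4.2 applies to $Z$.

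Write $\langle\cdot\rangle_x$ for the average, in the coordinates $\varphi$, over $\{\varphi_1-\varphi_2=x\}$. Define
$$H_1(x)=\big\langle q_{2^+}\,z(\theta_{2^+})\,g(\theta_2)\big\rangle_x,\qquad H_2(x)=\big\langle z(\theta_2)\,g(\theta_1)\big\rangle_x.$$
As $a\to0$,
$$a^{-d(2^+)}H_1\to\int f_{2^+}(t)\,g(t-x)\,dt,\qquad H_2\to\int z(t-x)\,g(t)\,dt.$$
Each limit is a constant minus a positive multiple of $\cos2\pi x$. We can therefore choose $c_1,c_2>0$, depending on $a$, so that both functions $c_i(H_i-\int H_i)$ tend to $-\kappa\cos2\pi x$.

Put
$$X^1=\Delta^0+c_1\,g(\theta_2)\,Y_{2^+}+c_2\,g(\theta_1)\,Y_2,\qquad P=\Phi_*X^1.$$
Here the constant vector $\Delta^0$ is chosen so that $P$ has mean $e_1$, which is possible because $D\Phi\to I$.

Let $\bar P(x)=\langle P\rangle_x$. For $i\ne1,2$, the component $P_i$ is independent of $\varphi_1$, so $\bar P_i=0$. The term $\Phi_*\Delta^0$ is independent of $\varphi_2$, so it contributes only a constant to $\bar P$. Therefore
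$$\bar P\to e_1-\kappa\cos(2\pi x)\,(e_1+e_2).$$
In particular $\chi=\bar P_1-\bar P_2\to1$. This is the monotone drift of the phase difference.

Since $\chi>0$, the field $\bar P$ can be straightened explicitly. Set
$$w=\frac{\int\bar P/\chi\,dx}{\int1/\chi\,dx},\qquad u(x)=\int_0^x\frac{w-\bar P}{\chi},\qquad S(\varphi)=\varphi+u(\varphi_1-\varphi_2).$$
The function $u$ is periodic and takes values in $V_0=\mathbb R^{\{1,2\}}$. We have $S_*\alpha=\alpha$ and $S_*\bar P=w$. As $a\to0$, we have $w\to e_1$ and $\Psi^0:=S\circ\Phi\to S_\kappa$. In particular, the mean of $D\Psi^0\circ(\Psi^0)^{-1}$ tends to $I$.

We claim that for small $a$, the $C_0\times C_0$ block $\Xi^0$ of the derivative of $\xi^0=\Psi^0_*Y$ is expanding. We check the three hypotheses of Lemma 4.3.

- The $C_0$-components of $\xi^0$ are those of $S_*\big(z(\theta_s)q_s\,\partial_{\varphi_1}\big)$. So $\Xi^0$ maps $\mathbb R^{C_0}$ into $V_0$.
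- After division by $a^{d(s)}$, this vector field tends to $(S_\kappa)_*(Z\partial_1)$. So $\Xi^0|_{V_0}$ is expanding for small $a$.
- Suppose $e\in\mathbb R^{C_0}$ and $\Xi^0e\equiv0$. The components of $\Psi^0$ and $\xi^0$ outside $C_0$ depend only on the variables outside $C_0$. Hence $E=(\Psi^0)^*e$ takes values in $\mathbb R^{C_0}$ and commutes with $X^0$ and $Y$. Lemma 3.3 gives a point where $E_3=\dots=E_n=0$. As $\Psi^0_3,\dots,\Psi^0_n$ depend only on $\theta_3,\dots,\theta_n$, it follows that $e\in V_0$.

This proves the claim. We now fix a small $a$ for which it holds, the mean above is invertible, and $w_1-w_2>\frac12$.

*3. Closing the cycle.* For small $\eta>0$, the field $X^0+\eta X^1$ is a network on the path and the whole cycle, with positive weights.

For $k\notin\mathbb Z(e_1-e_2)$ we have $|k\cdot\alpha|\ge\mathrm{const}\,|k|^{-\tau_0}$ for some $\tau_0$. So the equation $\alpha\cdot\partial U=\bar P-P$ has a smooth solution. The diffeomorphisms $\Psi^\eta=S\circ(\mathrm{id}+\eta U)\circ\Phi$ tend to $\Psi^0$, and in every $C^r$ norm
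$$\Psi^\eta_*(X^0+\eta X^1)=\alpha+\eta w+O(\eta^2).$$

Put $\tau=\tau_0+N+1$. For $k\notin\mathbb Z(e_1-e_2)$, the set of real $T$ with $|T\,k\cdot\alpha+k\cdot w|<|k|^{-\tau}$ has length $O(|k|^{-N-1})$. The union of these sets has finite measure. For nonzero $k\in\mathbb Z(e_1-e_2)$, we have $k\cdot\alpha=0$ and $|k\cdot w|>\frac12$. Taking $\eta=1/T$, we find a sequence $\eta\to0$ along which
$$\alpha+\eta w\in DC(\eta/2,\tau).$$

Add $\eta^{3/2}\Delta$ to the frequencies, and apply Lemma 3.5 with $\rho=\eta^{3/2}$ and $\gamma=\eta/2$. We obtain quasi-periodic networks whose conjugacies tend to $\Psi^0$. For small $\eta$ they are nondegenerate and their $C_0\times C_0$ block is expanding. Fix one of them.

*4. Adding the other cells of $C$.* Suppose we have a nondegenerate quasi-periodic network on the initial path and a set $C'$, where $C_0\subset C'\subsetneq C$. Assume that:

- each cell has exactly one outgoing edge and has a path to $1$;
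- no edge leaves $C'$;
- the $C'\times C'$ block of $D\xi$ is expanding.

By strong connectivity, $G$ has an edge from some $j\in C\setminus C'$ into $C'$. First adjoin $j$ as an uncoupled cell. For almost every $\omega_j$ near $1$, the enlarged rotation vector is Diophantine, so the enlarged network is quasi-periodic and nondegenerate. Then give the chosen edge a small positive weight, adjusting the frequencies by Proposition 3.6. The restriction of $D\xi$ to $\mathbb R^{C'}$ remains expanding.

Cell $j$ has no inputs, so $\Psi_j=\theta_j+\mathrm{const}$ and $\xi_j=0$. Together with Lemma 3.1, this shows that $D\xi$ maps $V=\mathbb R^{C'\cup\{j\}}$ into $\mathbb R^{C'}$.

Suppose $e\in V$ and $D\xi\,e\equiv0$. Then $E=\Psi^*e$ takes values in $V$ and commutes with $X$ and $Y$. Its component $E_j$ is constant, equal to the $j$th coordinate of $e$. Lemma 3.3, applied to the path from $j$ to $1$, shows that this constant is zero. So $e\in\mathbb R^{C'}$, and $D\xi|_V$ is expanding by Lemma 4.3.

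The three assumptions now hold for $C'\cup\{j\}$. After finitely many such steps, $C'=C$.

*5. Completing the graph.* Adjoin all remaining cells of $G$ as uncoupled cells, with frequencies near $1$ that keep the rotation vector Diophantine. This does not change the $C\times C$ block.

Apply Proposition 3.6 once more, giving every missing edge of $G$ a small positive weight. We get an open set of positive weights on $G$. For each of them there is a positive measure set of frequencies for which the network is quasi-periodic and the $C\times C$ block is expanding. At every step the weights could be taken arbitrarily small and the frequencies arbitrarily close to $1$.

Propositions 4.4 and 4.5, and the result of [LY] quoted in Sect. 2.1, give the remaining assertions. ∎

### 5.3. Relation to the existing literature

The model, the question and the acyclic half of Corollary 5.2 are due to Lin, Shea-Brown and Young. They also found numerically that a pair of cells is especially prone to unreliability when its two couplings are comparable, and they attributed this to shear [LSY1]. Step 2 extends that balance to cycles of any length.

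Shear-induced chaos was established for periodically kicked limit cycles in [WY] and explored for other kinds of forcing in [LiY]. For white noise, positive exponents have been proved near planar Hamiltonian systems [BG, B], for model limit cycles [ELR, CE], and near Hopf equilibria of the Navier–Stokes equations [LLLZ].

These results do not apply directly to (1). Here the form of the coupling is prescribed, only one cell receives noise, and that cell may be far from the cycle. Formula (8) shows that a shear can nevertheless be built. Lemmas 3.3 and 4.3 show that the neutral directions of the other cells do not destroy the expansion it produces.

## 6. Symmetric Interactions of Order One

### 6.1. Assumptions and result

The simulations of [LSY1] use couplings of order one. We treat such couplings for two identical cells:
$$N=2,\qquad s=1,\qquad\omega_1=\omega_2=\omega>0,\qquad a_{12}=a_{21}=a.$$

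**Theorem 6.1.** *Let $0<a<2\omega\cot(2\pi b)$. There is $\Lambda>0$ such that, uniformly over ergodic stationary measures,*
$$\lambda_{\max}=(\Lambda+o(1))\,\varepsilon^{2/3}\qquad\text{as }\varepsilon\to0.$$
*For each small $\varepsilon>0$, positivity persists on an open set of parameters $(\omega_1,\omega_2,a_{12},a_{21})$.*

For the values $\omega=1$ and $b=1/20$ of [LSY1], this covers all $0<a\le6$. The rescaling in Step 3 below is that of Pinsky and Wihstutz [PW]. Its combination with averaging follows Baxendale and Goukasian [BG].

### 6.2. Proof of Theorem 6.1

*1. All unforced orbits are closed.* Both phases increase at speed at least $\omega$. For each integer $m$, the reflection $(\theta_1,\theta_2)\mapsto(m-\theta_2,m-\theta_1)$ of $\mathbb R^2$ reverses $X$ and fixes the line $\theta_1+\theta_2=m$ pointwise. Every orbit crosses these lines, so it is invariant under these reflections. It is therefore invariant under translation by $(1,1)$.

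Label each orbit by its intersection $x$ with $\{\theta_1=0\}$. Let $y$ be the time since that intersection, divided by the period. These are smooth coordinates on $\mathbb T^2$, and in them $X=\Omega(x)\partial_y$.

The function $\sigma=Yx$ vanishes exactly on $\{\theta_1=0\}$, since $\partial_1$ is transverse to $X$. Hence $\int\sigma^2dy$ and $\bar\sigma(x)^2:=\int(\partial_y\sigma)^2dy$ are positive for every $x$.

*2. The frequency $\Omega$ is not constant.* Integrating $\dot\theta_2$ over one period gives
$$1=\frac\omega\Omega+a\int z(\theta_2)\,g(\theta_1)\,dt. \tag{9}$$
On the diagonal orbit, the integral equals $\int zg/(\omega+azg)\,d\theta$, which is less than $z(b)/\omega$.

Now consider the orbit through $(0,\frac12)$ at time $0$. As long as $b<\theta_2<1-b$, we have $\theta_1=\omega t$, and $V=\tan\pi(\theta_2-\frac12)$ satisfies
$$\dot V=\pi\omega(1+V^2)+a\,g(\omega t).$$
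For $0\le t\le b/\omega$, put $\bar V=V+a\int_t^{b/\omega}g(\omega t')\,dt'$. Then $\bar V\ge V\ge0$, $\bar V(0)=a/2\omega$, and $\frac d{dt}\arctan\bar V\le\pi\omega$. So
$$\arctan V\le\arctan(a/2\omega)+\pi b<\frac\pi2-\pi b.$$

By this bound and the reversing symmetry $\theta\mapsto-\theta$, we have $b<\theta_2<1-b$ for all $|t|\le b/\omega$. The integral in (9) is therefore at least $z(b)/\omega$ on this orbit. The two orbits have different periods.

*3. Rescaling the tangent process.* Write tangent vectors as $(\delta x,\delta y)=(\varepsilon^{2/3}p,q)$. On logarithmic functions, and on functions homogeneous of degree zero in $v=(p,q)$,
$$L_\varepsilon=\Omega\,\partial_y+\varepsilon^{2/3}\Big(\Omega'p\,\partial_q+\tfrac12(\partial_y\sigma)^2q^2\partial_p^2\Big)+O(\varepsilon^{4/3}).$$
The average of the bracket over $y$ is the generator $\mathcal L_x$ of the linear system
$$dp=\bar\sigma(x)\,q\,dW,\qquad dq=\Omega'(x)\,p\,dt.$$
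Let $M^x_t$ be its fundamental matrix, and put $m_T(x,v)=T^{-1}\mathbb E\log(|M_T^xv|/|v|)$. These functions are uniformly bounded.

If $\Omega'(x)\ne0$, the projective process has a unique stationary measure, and the exponent is
$$\lambda_0(x)=\gamma_0\,|\bar\sigma(x)\,\Omega'(x)|^{2/3},$$
where $\gamma_0>0$ is an absolute constant [PW]. Hence $m_T(x,\cdot)\to\lambda_0(x)$ uniformly in $v$. The same holds if $\Omega'(x)=0$: then $q$ is constant and $p$ is a Brownian motion, so $m_T=O(T^{-1}\log T)$.

The logarithmic function $F(x,v)=T^{-1}\int_0^T\mathbb E\log|M_t^xv|\,dt$ satisfies $\mathcal L_xF=m_T$. Choose $F_1$, homogeneous of degree zero, with
$$\Omega\,\partial_yF_1=\tfrac12\big(\bar\sigma^2-(\partial_y\sigma)^2\big)\,q^2\partial_p^2F.$$
Then
$$L_\varepsilon(F+\varepsilon^{2/3}F_1)=\varepsilon^{2/3}m_T+O(\varepsilon^{4/3}). \tag{10}$$

*4. Averaging over the orbits.* For functions $u(x)$, put $\mathcal Au=\frac12\int Y^2u\,dy$. By Step 1, $\mathcal A$ generates an elliptic diffusion on the circle. Its invariant probability measure $\nu$ has a positive density. By Step 2,
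$$\Lambda:=\int\lambda_0\,d\nu>0.$$

Let $\delta>0$. By dominated convergence, there are $T$ and smooth functions $f^\pm(x)$ such that $f^-\le m_T\le f^+$ and $|\int f^\pm d\nu-\Lambda|<\delta$. Solve successively
$$\mathcal Au^\pm=\int f^\pm d\nu-f^\pm,\qquad Xu_1^\pm=\mathcal Au^\pm-\tfrac12Y^2u^\pm.$$
Then $U^\pm=\varepsilon^{-2}u^\pm+u_1^\pm$ satisfies $L_\varepsilon U^\pm=\int f^\pm d\nu-f^\pm+O(\varepsilon^2)$.

The functions $F^\pm=F+\varepsilon^{2/3}(F_1+U^\pm)$ are logarithmic. By (10), for small $\varepsilon$,
$$L_\varepsilon F^-\ge(\Lambda-2\delta)\,\varepsilon^{2/3},\qquad L_\varepsilon F^+\le(\Lambda+2\delta)\,\varepsilon^{2/3}.$$
The asymptotic formula follows from (2). For fixed $\varepsilon$, the condition $L_\varepsilon F^->0$ is open in the parameters. ∎

## 7. Generalizations and Limitations

The proof of Theorem 5.1 allows several changes.

*Inhibition.* The signs of the weights can be prescribed arbitrarily, provided the selected cycle is not a pair of edges of opposite signs. Signs matter only for the balance in Step 2, and Lemma 4.2 allows either sign of $\kappa$. If $n\ge3$, taking $\alpha_3<\alpha_1$ reverses the sign in (8) when needed.

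*Other response curves and pulses.* Proposition 3.6 holds, with the same proof, for any small smooth perturbation of the vector field. The expansion condition and the conclusion of Lemma 3.2 are open. So, for given $G$ and $\delta$, the theorem holds for all pairs close enough to $(z,g)$, even or not.

*Other stimuli.* The lower bound in Proposition 4.4 survives independent stimuli of amplitude $\delta'\varepsilon$ at the other cells, for small $\delta'$, since these change $\mathcal L$ by $O(\delta'^2)$. It also holds for the Itô version of (1), since the Jacobian of the additional drift has mean zero.

The weights in Theorem 5.1 are small and of very different sizes, and we have not made the neighborhoods in either theorem explicit. Our results therefore do not certify the particular parameter values simulated in [LSY1, LSY2]. We also leave open whether a pair with one excitatory and one inhibitory connection can be unreliable.
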